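\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the dihedral genus bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset S^3$ be a knot whose Fox $p$-coloring extends over a homotopy ribbon surface in $B^4$. Cahn and Kjuchukova bounded the genus of such a surface from below using the invariant $\Xi_p$, and showed that the bound is attained when an associated singular cover of $S^4$ is a definite manifold. We read off both statements from one identity for the cover of $B^4$, which writes the gap in the bound as a sum of two nonnegative terms. The identity also determines exactly when equality holds. Connected sums of $6_1$ with copies of $5_2$ attain the bound in every genus.
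\end{abstract}

\maketitle

\section{Introduction}

Fox~\cite{Fox} asked whether slice knots are always ribbon. His question has a counterpart for locally flat surfaces of any genus. Call a surface $F'\subset B^4$ with boundary $K$ {\it homotopy ribbon} if $\pi_1(S^3-K)\to\pi_1(B^4-F')$ is onto. The generalized topological Slice-Ribbon Conjecture predicts that some surface of this kind has genus $g_4(K)$, the topological four-genus.

Cahn and Kjuchukova~\cite{CK} study the conjecture through surfaces over which a $p$-coloring $\rho$ of $K$ extends. Such a surface determines an irregular dihedral branched cover $X'\to B^4$, whose signature is $-\Xi_p(K,\rho)$. Their main theorem turns $\Xi_p$ into a lower bound for the genus of $F'$, gives a sufficient condition for equality, and deduces a criterion for $K$ to satisfy the conjecture.

The bound for disks appears in~\cite{CK17} when $\partial X'=S^3$, and in general in work of Geske, Kjuchukova and Shaneson~\cite{GKS}, who use intersection homology. The question of which colorings extend over some surface was recently settled by Kjuchukova and Orr~\cite{KO}. The proofs of the bound in~\cite{CK} and~\cite{GKS} attach a cone to $\partial X'$ and work with the resulting space $X$, which need not be a manifold. In~\cite{CK} one shows that $X$ is simply connected, compares its homology with that of $X'$, and applies a formula from~\cite{Kj} for the Euler characteristic of a singular cover. A second computation treats the case of equality.

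Our approach is to stay in $X'$. Lifting one homotopy shows that $H_1(X',\partial X')=0$. The Euler characteristic of $X'$ then gives Equation~\ref{gap}, an exact formula for the difference between the two sides of the bound. Both parts of the theorem follow by inspecting its two terms, and so does a necessary and sufficient condition for equality. The cone appears only when we translate the hypothesis of~\cite{CK} into a statement about $X'$.

Section~\ref{statements} contains the definitions and the statements of Theorems~\ref{main} and~\ref{examples}. In Section~\ref{sums} we describe the covers of certain connected sums. These supply knots attaining the bound, without the trisections and Goeritz matrices used in~\cite{CK}. The theorems are proved in Section~\ref{proofs}. The proof of Theorem~\ref{main} does not use Section~\ref{sums}.

Throughout, $p\geq 3$ is odd and $D_p$ is the dihedral group with $2p$ elements. Surfaces in $B^4$ are compact, connected, oriented, properly embedded and locally flat, unless we say otherwise. Homology has rational coefficients unless others are shown, and $b_i$ is the $i$-th Betti number.

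{\bf Acknowledgment of sources.} Obstructing ribbon disks by counting Betti numbers in a cover with boundary is an idea of Casson and Gordon~\cite{CG}; Gilmer and Livingston~\cite{GL} apply it to nonorientable surfaces. The proof below shares two ingredients with~\cite{CK}: loops in $X'$ come from the boundary (see also~\cite[Lemma~3.3]{Kj}), and a signature is at most the rank of its form. Our contribution is the shorter route from these facts to the theorem, together with the equality criterion and the examples. The handlebody device in Lemma~\ref{welldefined} is standard; see for instance~\cite{NP}.

\section{Dihedral genus and the main theorems}\label{statements}

\subsection{Genera of a colored knot}

A {\it $p$-coloring} of $K$ is a surjection $\rho:\pi_1(S^3-K)\to D_p$. The meridians are conjugate and generate the knot group, so $\rho$ sends them to reflections. We say that $\rho$ {\it extends} over a surface $F'$ bounded by $K$ if it factors through $\pi_1(B^4-F')$. The colored knot is {\it $p$-admissible} if $\rho$ extends over some surface, possibly a nonorientable one.

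Let $g_p(K,\rho)$ be the least genus of a surface over which $\rho$ extends, and $\mathfrak g_p(K,\rho)$ the least genus of a homotopy ribbon surface over which it extends. Each is $\infty$ if there is no such surface. Minimizing over $\rho$ gives the {\it $p$-dihedral genus} $g_p(K)$ and the {\it homotopy ribbon $p$-dihedral genus} $\mathfrak g_p(K)$. With $\sigma(K)$ the signature of $K$, we have
\begin{equation}\label{chain}
\tfrac12|\sigma(K)|\leq g_4(K)\leq g_p(K)\leq \mathfrak g_p(K)\leq \mathfrak g_p(K,\rho).
\end{equation}
The first inequality is Murasugi's~\cite{Mur}; a proof for locally flat surfaces is in~\cite{Pow}. The others hold by definition.

\subsection{The main theorems}

Write $M$ and $X'$ for the irregular dihedral covers of $S^3$ and $B^4$ branched along $K$ and $F'$; they are described in Section~\ref{covers}. A compact oriented four-manifold $Y$, with or without boundary, is {\it definite} if $|\sigma(Y)|=b_2(Y)$. Parts (A) and (B) below are~\cite[Theorem~1]{CK}. Part (C) is a by-product of our proof.

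\begin{thm}\label{main}
Let $K$ be a $p$-admissible knot with $p$-coloring $\rho$.

(A) We have
\begin{equation}\label{bound}
\mathfrak g_p(K,\rho)\geq\frac{|\Xi_p(K,\rho)|-\operatorname{rk}H_1(M;\mathbb Z)}{p-1}-\frac12 .
\end{equation}

(B) Suppose that $\rho$ extends over a homotopy ribbon surface $F'$. Let $X=X'\cup_M c(M)$ be the associated cover of $S^4$ branched along $F'\cup_K c(K)$, where $c$ denotes the cone. If $X$ is a definite manifold, then equality holds in~(\ref{bound}) and $F'$ has genus $\mathfrak g_p(K,\rho)$. If moreover
$$|\sigma(K)|=\frac{2|\Xi_p(K,\rho)|}{p-1}-1,$$
then $g_4(K)=\mathfrak g_p(K)=\mathfrak g_p(K,\rho)=\frac12|\sigma(K)|$, and $K$ satisfies the generalized topological Slice-Ribbon Conjecture.

(C) A homotopy ribbon surface $F'$ over which $\rho$ extends has genus equal to the right side of~(\ref{bound}) if and only if $X'$ is definite.
\end{thm}

The next statement contains the existence results~\cite[Theorems~2 and~3]{CK}.

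\begin{thm}\label{examples}
For each $m\geq0$ there are infinitely many knots $K$ which have exactly one $3$-coloring $\rho$, up to permuting the colors, and satisfy
$$g_4(K)=g_3(K)=\mathfrak g_3(K)=\frac{|\Xi_3(K,\rho)|}{2}-\frac12=m.$$
Equality holds in~(\ref{bound}) for all of them.
\end{thm}

\subsection{Dihedral covers of $B^4$ and the invariant $\Xi_p$}\label{covers}

Suppose that $\rho$ extends over $F'$. The action of $D_p$ on the vertices of a $p$-gon defines a $p$-sheeted cover of $B^4-F'$. Its completion is the {\it irregular dihedral cover} $f:X'\to B^4$, a compact oriented four-manifold with boundary $M=f^{-1}(S^3)$. Both $M$ and $X'$ are connected because $\rho$ is onto.

Locally flat surfaces in four-manifolds have normal bundles~\cite[Section~9.3]{FQ}, so $F'$ has a neighborhood $F'\times D^2$. A reflection has $\frac{p+1}{2}$ orbits on the vertices. Hence $f^{-1}(F')$ is a $\frac{p+1}{2}$-sheeted unbranched cover of $F'$, and $f^{-1}(F'\times D^2)$ is a disk bundle over it.

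As in~\cite{CK}, we define
$$\Xi_p(K,\rho)=-\sigma(X').$$
(Oriented surfaces suffice for our purposes, since Theorem~\ref{main} has no content unless $\rho$ extends over one.) That this number depends only on $(K,\rho)$ is quoted in~\cite{CK} from the signature formulas of~\cite{Kj,GKS}. We include a direct argument, so that nothing below rests on those formulas. A reader who accepts the definition may skip it.

\begin{lem}\label{welldefined}
The integer $\sigma(X')$ does not depend on $F'$ or on the extension of $\rho$.
\end{lem}

\begin{proof}
Two choices glue to a closed oriented surface $F\subset S^4$, a homomorphism $\varphi:\pi_1(S^4-F)\to D_p$, and a branched cover $Z=X_1'\cup_M-X_2'$. Since $F\cdot F=0$, the surface has a neighborhood $F\times D^2$. Its meridian is central in $\pi_1(F\times S^1)$ and maps to a reflection $r$. So $\varphi$ maps this group into the centralizer of $r$, which is $\{1,r\}$. Every homomorphism $\pi_1(F)\to\mathbb Z/2$ lifts to $\mathbb Z$, so we may change the trivialization to make $\varphi$ trivial on $\pi_1(F\times\{1\})$.

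The preimage of $F\times D^2$ now consists of copies of $F\times D^2$. Let $H$ be a handlebody bounded by $F$, and replace every $F\times D^2$, upstairs and downstairs, by $H\times S^1$. The result is an unbranched $p$-sheeted cover $\widetilde N\to N$ of closed oriented manifolds. The pieces exchanged have signature zero, as their second homology comes from the boundary. The signature of closed oriented topological manifolds is multiplicative under finite covers~\cite{Sch}. With Novikov additivity, this gives
\[
\sigma(X_1')-\sigma(X_2')=\sigma(Z)=\sigma(\widetilde N)=p\,\sigma(N)=p\,\sigma(S^4)=0.\qedhere
\]
\end{proof}

\section{Dihedral covers of connected sums}\label{sums}

In this section $p=3$, and $\Sigma(J)$ is the double branched cover of a knot $J$. We use the standard facts that ribbon surfaces are homotopy ribbon, and that pushed-in Seifert surfaces and boundary sums of ribbon surfaces are ribbon.

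Let $K_0$ be the knot $6_1$, with either chirality. It is a two-bridge knot with $H_1(\Sigma(K_0);\mathbb Z)=\mathbb Z/9$. It bounds a ribbon disk $\Delta$ with
$$\pi_1(B^4-\Delta)\cong\mathbb Z[\tfrac12]\rtimes\mathbb Z=\langle a,t\mid tat^{-1}=a^2\rangle;$$
see~\cite{FT}. Adding the relation $t^2=1$ yields $D_3$. This defines a $3$-coloring $\rho_0$ of $K_0$ that extends over $\Delta$. Let $X_0'$ be the corresponding cover of $B^4$.

It is classical that $\partial X_0'=S^3$. Indeed, a bridge sphere cuts $(S^3,K_0)$ into two copies of $(D^2,\text{two points})\times I$, and the meridians of either copy generate the knot group. The induced cover of $D^2$ is therefore connected. Its Euler characteristic is $3-2=1$, so it is a disk, and $\partial X_0'$ is a union of two balls.

\begin{prop}\label{sum}
Let $J$ be a knot of determinant prime to $3$ which bounds a ribbon surface $V$ of genus $m$. Then $K=K_0\#J$ has exactly one $3$-coloring $\rho$, up to permuting the colors. This coloring extends over a ribbon surface of genus $m$, and
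$$b_1(M)=0,\qquad \Xi_3(K,\rho)=\Xi_3(K_0,\rho_0)-\sigma(J).$$
\end{prop}

\begin{proof}
Up to permutation, the $3$-colorings of $K$ correspond to the subgroups of index three in $H_1(\Sigma(K);\mathbb Z)=\mathbb Z/9\oplus H_1(\Sigma(J);\mathbb Z)$. There is exactly one such subgroup.

Form the boundary sum $(B^4,\Delta)\,\natural\,(B^4,V)$, gluing along a three-ball that meets each surface in an unknotted arc. Keep the coloring of $\Delta$, and send every meridian of $V$ to the reflection assigned to that arc. Over the second four-ball the cover is $W\sqcup B^4$, where $W$ is the double cover branched along $V$. The gluing ball lifts to two balls, one in the boundary of each component. Thus $X'=X_0'\,\natural\,W$. Its boundary is the rational homology sphere $\Sigma(J)$. By a theorem of Kauffman and Taylor~\cite{KT}, $\sigma(W)=\sigma(J)$, and the formula for $\Xi_3$ follows.
\end{proof}

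\section{Proofs of Theorems~\ref{main} and~\ref{examples}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\mathfrak g_p(K,\rho)=\infty$ there is nothing to prove. Let $F'$ be any homotopy ribbon surface over which $\rho$ extends, and let $g$ be its genus.

Take a loop in $X'$ based at a point of $M-f^{-1}(K)$, and move it off the codimension-two submanifold $f^{-1}(F')$. As $F'$ is homotopy ribbon, the projected loop can be homotoped within $B^4-F'$, fixing the base point, into $S^3-K$. Lifting the homotopy carries our loop into $M$. So $H_1(M)\to H_1(X')$ is onto. Since $M$ is connected, $H^3(X')\cong H_1(X',M)=0$. Therefore
\begin{equation}\label{betti}
b_1(X')\leq b_1(M)\qquad\text{and}\qquad \chi(X')=1-b_1(X')+b_2(X').
\end{equation}

Next we count sheets. The neighborhood $F'\times D^2$ has Euler characteristic $1-2g$, so the exterior of $F'$ has Euler characteristic $2g$. The circle bundles along which the pieces meet contribute nothing, downstairs or upstairs. Hence $\chi(X')=p\cdot2g+\frac{p+1}{2}(1-2g)$, that is,
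\begin{equation}\label{count}
b_2(X')-b_1(X')=(p-1)\left(g+\tfrac12\right).
\end{equation}
Since $|\Xi_p(K,\rho)|=|\sigma(X')|$, we can rewrite this as
\begin{equation}\label{gap}
g-\left(\frac{|\Xi_p(K,\rho)|-b_1(M)}{p-1}-\frac12\right)
=\frac{b_2(X')-|\sigma(X')|}{p-1}+\frac{b_1(M)-b_1(X')}{p-1}.
\end{equation}

{\it (A)} Both terms on the right of~(\ref{gap}) are nonnegative, the second by~(\ref{betti}). Now take $F'$ of least genus.

{\it (B)} Since $X$ is a manifold, its local homology at the cone point shows that $H_1(M)=H_2(M)=0$. So the second term on the right of~(\ref{gap}) vanishes. By Mayer--Vietoris, the inclusion $X'\subset X$ identifies the two intersection forms, so the first term vanishes as well. Thus $g$ equals the right side of~(\ref{bound}), and (A) forces
$$\mathfrak g_p(K,\rho)=g=\frac{|\Xi_p(K,\rho)|}{p-1}-\frac12.$$
The further hypothesis says that this number is $\frac12|\sigma(K)|$. The two ends of~(\ref{chain}) then agree, so all its terms are equal. In particular, the homotopy ribbon surface $F'$ has genus $g_4(K)$.

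{\it (C)} If the left side of~(\ref{gap}) vanishes, so does the first term on the right, and $X'$ is definite. Conversely, a definite form is nondegenerate, so $H_2(X')\to H_2(X',M)$ is onto. Then $H_1(M)\to H_1(X')$ is injective as well as surjective, and both terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
Since $\partial X_0'=S^3$, Equations~\ref{betti} and~\ref{count} give $b_2(X_0')=1$, and the intersection form of $X_0'$ is nondegenerate. So $\Xi_3(K_0,\rho_0)=\pm1$. Mirroring reverses the sign, and we choose the chirality of $K_0$ for which it is $-1$.

Let $T$ be the knot $5_2$, with the chirality for which $\sigma(T)=2$. It has genus one and determinant $7$. Write $-T$ for its reversed mirror image, so that $T\#-T$ is ribbon. For $n\geq0$, let $J$ be the sum of $m$ copies of $T$ and $n$ copies of $T\#-T$. Then $J$ bounds a ribbon surface of genus $m$, and has signature $2m$ and determinant $7^{m+2n}$.

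By Proposition~\ref{sum}, the knot $K=K_0\#J$ has a unique $3$-coloring $\rho$, and
$$\mathfrak g_3(K,\rho)\leq m,\qquad b_1(M)=0,\qquad \Xi_3(K,\rho)=-(2m+1).$$
The right side of~(\ref{bound}) is therefore $m$. As $K_0$ is slice, $\sigma(K)=2m$, so every term of~(\ref{chain}) equals $m$. Different values of $n$ give knots with different determinants.
\end{proof}

{\bf Remark.} The knots constructed in~\cite{CK} have further properties: they are two-bridge, and their dihedral covers are $S^3$. This is used there to realize every odd integer as the signature of a closed dihedral cover of $S^4$. Our examples are composite, apart from $K_0$, and do not replace theirs in that separate result.

\end{document}
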